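\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[The fundamental group of symplectic quotients]{A short proof of Li's theorem on the fundamental group of symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hui Li proved that a compact connected Hamiltonian $G$-manifold, for $G$ a compact connected Lie group, has the same fundamental group as its orbit space and as each of its symplectic quotients. We give a short proof which treats all groups and all moment map values at once. A convexity property of the local normal form shows that paths and disks in the orbit space can be pushed below every positive level of the norm square of the moment map.
\end{abstract}
\maketitle

\section{Introduction}

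Throughout, $G$ is a compact connected Lie group, and $(M,\omega)$ is a compact connected symplectic manifold with a Hamiltonian $G$ action and an equivariant moment map $\phi\colon M\to\mathfrak g^*$. The symplectic quotient at a value $a\in\phi(M)$ is the subspace
$$M_a=\phi^{-1}(G\cdot a)/G$$
of the orbit space $M/G$. These spaces are usually singular, and $\pi_1$ always refers to the underlying topological space. The following theorem is due to Li. She proved it for the symplectic quotients of circle actions in \cite{L1}, and in general in \cite{L2}.

\begin{theorem}\label{main}
For every $a\in\phi(M)$, we have $\pi_1(M)\cong\pi_1(M/G)\cong\pi_1(M_a)$.
\end{theorem}

We prove it in the form of two statements which also identify the isomorphisms.

\begin{theorem}\label{orbit}
The projection $M\to M/G$ induces an isomorphism on $\pi_1$.
\end{theorem}

\begin{theorem}\label{incl}
For every $a\in\phi(M)$, the space $M_a$ is path connected, and the inclusion $M_a\hookrightarrow M/G$ induces an isomorphism on $\pi_1$.
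\end{theorem}

The hard part of Theorem~\ref{main} is the part concerning $M_a$. The proof in \cite{L2} travels across the moment polytope and compares the quotients at nearby values by removing strata one at a time. It uses the circle case, the convexity theorems, the cross section theorems, the convergence of the gradient flow of $|\phi|^2$, and a case by case computation of links in the local normal form. The same method of removing and deforming underlies the extensions to proper moment maps in \cite{L3} and to presymplectic manifolds in \cite{L4}. For geometric invariant theory quotients of smooth projective varieties, Biswas, Hogadi and Parameswaran \cite{BHP} gave a proof by algebraic geometry.

Our proof of Theorem~\ref{incl} has two steps. By the usual shifting trick, we may take $a=0$. We regard $f=|\phi|^2$ as a continuous function on $M/G$. Step 1 is local. Near a critical point with value $c>0$, the set $\{f<c\}$ is either empty or homotopy equivalent to $S(N)/H$. Here $S(N)$ is the unit sphere of a unitary representation of the stabilizer $H$, on which a central one-parameter subgroup acts without fixed points. Such a quotient is simply connected. Step 2 is point set topology. Given a path or a disk with boundary in $M_0$, we try to make the maximum of $f$ on it as small as possible, and Step 1 shows that we can make it $0$.

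The only substantial result we quote from symplectic geometry is the local normal form. Besides standard facts on Lie groups and covering spaces, we also use that paths in an orbit space can be lifted. None of the other ingredients of \cite{L2} listed above is needed, nor is any stratification or gradient flow. The connectedness of $M_a$ comes out of the proof.

Several of the ideas are borrowed. The use of $|\phi|^2$ as a Morse function, and the description of its negative directions by weights, are due to Kirwan \cite{K}, following Atiyah and Bott. Lemma~\ref{arm} is a special case of a theorem of Armstrong \cite{A}, which Li applies to her links. Lemma~\ref{approx} is the classical approximation argument for uniformly locally connected sets; compare \cite{EW}. Theorem~\ref{orbit} already has a short proof in \cite[Theorem 1]{L4}, by shrinking loops in orbits to fixed points. Our proof of it combines that idea with the lifting of the action to a covering space, as in \cite{BHP}. The contribution of this paper is the proof of Theorem~\ref{incl}.

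Section 2 contains the topological lemmas. We prove Theorem~\ref{orbit} in Section 3 and Theorem~\ref{incl} in Section 4. Base points are omitted, and ``simply connected'' includes nonempty and path connected.

\section{Lie group actions and tame subsets}

We begin with a criterion for an orbit space to be simply connected.

\begin{lemma}\label{arm}
Let a compact Lie group $H$ act on a simply connected manifold $Y$. If each component of $H$ contains an element with a fixed point in $Y$, then $Y/H$ is simply connected.
\end{lemma}

\begin{proof}
Every path in the orbit space of a compact Lie group action lifts \cite[Theorem II.6.2]{Br}. So a given loop in $Y/H$ is the image of a path from some $y$ to $hy$, with $h\in H$. Since $Y$ is simply connected, any path from $y$ to $hy$ projects to the same homotopy class. Choose $k$ in the component of $h$ which fixes a point $z$, and a path $\alpha$ from $y$ to $z$. Follow $\alpha$, then $k\alpha$ backwards, and then a path from $ky$ to $hy$ inside the orbit of $y$. The projection of this path is null-homotopic.
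\end{proof}

In the rest of this section, $(X,d)$ is a compact metric space, and $K$ is either $[0,1]$ or $[0,1]^2$. All maps are continuous.

\begin{definition}
A nonempty subset $A\subset X$ is \textbf{tame} if each point of its closure $\overline A$ has arbitrarily small open neighborhoods $U$ in $X$ such that $U\cap A$ is simply connected.
\end{definition}

Let $A$ be tame and $r>0$. Cover $\overline A$ by such neighborhoods of diameter less than $r$, and take a Lebesgue number $\lambda(r)\in(0,r)$ of this cover. Then
\begin{itemize}
\item[$(*)$] every subset of $A$ of diameter less than $\lambda(r)$ lies in a simply connected subset of $A$ of diameter less than $r$.
\end{itemize}

\begin{lemma}\label{approx}
Let $A$ be tame and $\epsilon>0$. There is $\delta>0$ with the following property. If $\sigma$ maps $K$ into the open $\delta$-neighborhood of $A$, and $\sigma(\partial K)\subset A$, then there is a map $\tau\colon K\to A$ with $\tau=\sigma$ on $\partial K$ and $d(\sigma,\tau)<\epsilon$ on $K$.
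\end{lemma}

\begin{proof}
Put $r=\lambda(\epsilon/2)/3$ and $\delta=\lambda(r)/3$. Triangulate $K$ so that the image of each simplex under $\sigma$ has diameter less than $\delta$. Set $\tau=\sigma$ on $\partial K$. For each interior vertex $z$, choose $\tau(z)\in A$ at distance less than $\delta$ from $\sigma(z)$.

The ends of an edge now have images less than $3\delta=\lambda(r)$ apart. By $(*)$, we can extend $\tau$ over the edges not in $\partial K$ so that every edge has image of diameter less than $r$. The boundary of a triangle then has image of diameter less than $3r=\lambda(\epsilon/2)$. By $(*)$ again, $\tau$ extends over each triangle with image of diameter less than $\epsilon/2$. Comparing a point with a vertex of its simplex gives $d(\sigma,\tau)<2\delta+\epsilon/2<\epsilon$.
\end{proof}

For a continuous function $f\colon X\to[0,\infty)$, write
$$A_0=\{f=0\},\qquad A_c=\{f<c\}\quad\text{for } c>0.$$

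\begin{lemma}\label{minimax}
Suppose that $X$ is path connected and that, for every $c\geq0$, the set $A_c$ is tame and $\overline{A_c}$ is open in $\{f\leq c\}$. Then $A_0$ is path connected, and $\pi_1(A_0)\to\pi_1(X)$ is an isomorphism.
\end{lemma}

\begin{proof}
Taking $c$ large, we see that $X$ is tame. Hence there is $\epsilon>0$ such that any two $\epsilon$-close paths in $X$ with the same end points are homotopic relative to them. Indeed, subdivide both paths finely, and use $(*)$ to join corresponding division points by small paths. The resulting small quadrilaterals are null-homotopic, again by $(*)$.

Let $\sigma\colon K\to X$ satisfy $\sigma(\partial K)\subset A_0$. Call $\tau\colon K\to X$ \emph{admissible} if $\tau=\sigma$ on $\partial K$ and, in case $K=[0,1]$, the path $\tau$ is homotopic to $\sigma$ relative to $\partial K$. It suffices to find an admissible map into $A_0$. For $K=[0,1]$ this gives path connectedness and surjectivity, and for $K=[0,1]^2$ it gives injectivity. Put
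$$c=\inf_{\tau\text{ admissible}}\ \max_K\, f\circ\tau .$$

By hypothesis, $\{f\leq c\}$ is the disjoint union of $\overline{A_c}$ and a compact, possibly empty, set $E$. Take $\delta$ as in Lemma~\ref{approx} for $A_c$ and $\epsilon$, and decrease it so that the open $\delta$-neighborhoods of $A_c$ and $E$ are disjoint. By compactness, their union contains $\{f<c'\}$ for some $c'>c$, so it contains the image of an admissible map. This image is connected and meets $A_0\subset A_c$, so it lies in the neighborhood of $A_c$.

Lemma~\ref{approx} now gives an admissible map into $A_c$. If $c>0$, the maximum of $f$ on its image is less than $c$, which is impossible. So $c=0$, and this is the required map.
\end{proof}

\section{Proof of Theorem~\ref{orbit}}

Recall that every element of $G$ lies in a maximal torus $T$, and that $\pi_1(T)\to\pi_1(G)$ is onto \cite[Chapters IV and V]{BD}. Also, $T$ has a fixed point in every nonempty compact $T$-invariant symplectic submanifold $F$ of $M$. To find one, choose $\xi$ with $\exp(\mathbb R\xi)$ dense in $T$, and maximize $\langle\phi,\xi\rangle$ on $F$.

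\begin{proof}[Proof of Theorem~\ref{orbit}]
Let $p\colon\widetilde M\to M$ be the universal covering, with deck group $\Gamma$. Choose $y_0\in\widetilde M$ over a fixed point of a maximal torus. Every loop in $G$ is homotopic to a loop in this torus, so the map $G\times\widetilde M\to M$, $(g,y)\mapsto g\cdot p(y)$, is trivial on $\pi_1$. Lift it to $\widetilde M$ so that $(e,y_0)\mapsto y_0$. By uniqueness of lifts, this is an action of $G$ on $\widetilde M$ which commutes with $\Gamma$. By Lemma~\ref{arm}, $\widetilde M/G$ is simply connected.

We claim that $\Gamma$ acts freely on $\widetilde M/G$. Suppose $\gamma y=gy$, with $\gamma\in\Gamma$ and $g\in G$. Then $g$ fixes $p(y)$. Let $T$ be a maximal torus containing $g$, and let $F$ be the component of the fixed point set of $g$ through $p(y)$. It is a compact $T$-invariant symplectic submanifold, so some path in $F$ joins $p(y)$ to a $T$-fixed point. Lift this path to a path $\alpha$ from $y$ to a point $z$. The paths $\gamma\alpha$ and $g\alpha$ have the same projection and the same initial point, so $\gamma z=gz$. The connected set $T\cdot z$ lies in a fiber of $p$, so $gz=z$. Hence $\gamma=1$.

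Since $G$ is compact, the action of $\Gamma$ on the locally compact Hausdorff space $\widetilde M/G$ is also proper. So $\widetilde M/G\to M/G$ is a universal covering with deck group $\Gamma$. The projection $M\to M/G$ is covered by the $\Gamma$-equivariant map $\widetilde M\to\widetilde M/G$, and therefore induces an isomorphism on $\pi_1$.
\end{proof}

\section{Proof of Theorem~\ref{incl}}

Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. An invariant Riemannian metric on $M$ makes $X=M/G$ a compact, path connected metric space. We write $f$ for $|\phi|^2$, both on $M$ and on $X$, and define $A_c\subset X$ as in Section 2. The theorem follows from one local statement.

\begin{lemma}\label{local}
For every $c\geq0$, each point of $\overline{A_c}$ has arbitrarily small open neighborhoods $U$ in $X$ such that $U\cap A_c$ is simply connected and is dense in $U\cap\{f\leq c\}$.
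\end{lemma}

\begin{proof}[Proof of Theorem~\ref{incl}]
Suppose first that $a=0$. By Lemma~\ref{local}, each $A_c$ is tame and $\overline{A_c}$ is open in $\{f\leq c\}$. Since $A_0=M_0$, Lemma~\ref{minimax} gives the theorem.

For general $a$, the coadjoint orbit $\mathcal O=G\cdot a$ is compact and simply connected. With the opposite of the usual symplectic form on $\mathcal O$, the diagonal action on $M'=M\times\mathcal O$ has moment map $(x,b)\mapsto\phi(x)-b$. Projection to $M$ gives a commutative diagram
$$\begin{array}{ccccc}
M'&\longrightarrow&M'/G&\longleftarrow&M'_0\\
\downarrow&&\downarrow&&\downarrow\\
M&\longrightarrow&M/G&\longleftarrow&M_a .
\end{array}$$
The left vertical map is an isomorphism on $\pi_1$. By Theorem~\ref{orbit} for $M$ and $M'$, so is the middle one. The right one is a homeomorphism, with inverse induced by $x\mapsto(x,\phi(x))$. So the theorem for $M$ at $a$ follows from the theorem for $M'$ at $0$.
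\end{proof}

To prove Lemma~\ref{local}, we use the normal form of Marle \cite{M} and Guillemin and Sternberg \cite{GS}; see also \cite[Theorem 2.2 and Remark 2.3]{OR}.

\begin{theorem}[Local normal form]\label{form}
Let $x\in M$ have stabilizer $H$, and put $\beta=\phi(x)$. Let $\mathfrak m$ be the orthogonal complement of $\mathfrak h=\mathrm{Lie}(H)$ in the centralizer $\mathfrak g_\beta$ of $\beta$. There are a unitary representation $V$ of $H$, an open ball $B$ about $0$ in $\mathfrak m\oplus V$, and an equivariant diffeomorphism from $G\times_HB$ onto an open neighborhood of $G\cdot x$, sending $[e,0,0]$ to $x$, under which
$$\phi([g,\nu,v])=\mathrm{Ad}_g\big(\beta+\nu+\psi(v)\big).$$
Here $\psi\colon V\to\mathfrak h$ is the quadratic map defined by $\langle\psi(v),\xi\rangle=\frac12(i\xi v,v)$ for $\xi\in\mathfrak h$, where $(\cdot,\cdot)$ is the Hermitian product of $V$.
\end{theorem}

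\begin{proof}[Proof of Lemma~\ref{local}]
Let $x\in M$ represent a point $[x]\in\overline{A_c}$, and apply Theorem~\ref{form}. As we shrink $B$, the sets $B/H$ form a basis of open neighborhoods of $[x]$, on which
$$f(\nu,v)=|\beta+\nu+\psi(v)|^2.$$

Suppose first that $[x]\in A_c$. If $c>0$, then $B/H$ is contractible and, for small $B$, lies in $A_c$. If $c=0$, then $\beta=0$, and $\{f=0\}=\{\nu=0,\ \psi(v)=0\}$ is a cone, so $(B/H)\cap A_0$ is contractible. In both cases, take $U=B/H$.

We may now assume that $[x]\notin A_c$, so that $|\beta|^2=c>0$. Note that $\beta\in\mathfrak g_\beta=\mathfrak h\oplus\mathfrak m$.

\smallskip
1. Assume $\beta\notin\mathfrak h$. Then the differential $df_0(\nu,v)=2\langle\beta,\nu\rangle$ is nonzero. Let $P$ be its kernel. The function $f-c$ and the orthogonal projection to $P$ form an $H$-equivariant chart at $0$ with values in $\mathbb R\times P$. Take $U=(-r,r)\times(D/H)$, with $r$ small and $D$ a small ball about $0$ in $P$. Then $U\cap A_c=(-r,0)\times(D/H)$ is contractible and is dense in $U\cap\{f\leq c\}$.

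\smallskip
2. Assume $\beta\in\mathfrak h$. By equivariance of $\phi$, the group $H$ fixes $\beta$, so the Hermitian operator $i\beta$ on $V$ commutes with $H$. Write $V=N\oplus W$, where $N$ is the sum of its negative eigenspaces and $W$ is the sum of the others. These subspaces are orthogonal and $H$-invariant. Hence $\psi(u+w)=\psi(u)+\psi(w)$ for $u\in N$ and $w\in W$, and
\begin{equation}\label{f}
f(\nu,u,w)=|\nu|^2+|\beta+\psi(u)+\psi(w)|^2.
\end{equation}
Since $|\psi(u)|^2=O(|u|^4)$, on any sufficiently small ball $B$ we have
\begin{align}
f(\nu,0,w)&=c+|\nu|^2+(i\beta w,w)+|\psi(w)|^2\geq c,\label{up}\\
f(0,u,0)&=c+(i\beta u,u)+|\psi(u)|^2<c\qquad\text{for }u\neq0.\label{down}
\end{align}
Take $U=B/H$, and put $B^-=B\cap\{f<c\}$, so that $U\cap A_c=B^-/H$. This set is nonempty because $[x]\in\overline{A_c}$. By \eqref{up}, $u\neq0$ on $B^-$. In particular, $N\neq0$.

The key observation is that
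$$f(\sqrt s\,\nu,\,u,\,\sqrt s\,w)=s|\nu|^2+|\beta+\psi(u)+s\psi(w)|^2$$
is a convex function of $s\in[0,1]$. Together with \eqref{down}, this shows that for $(\nu,u,w)\in B$ with $u\neq0$ and $f(\nu,u,w)\leq c$,
\begin{equation}\label{convex}
(\sqrt s\,\nu,\,u,\,\sqrt s\,w)\in B^-\qquad\text{for }0\leq s<1.
\end{equation}

We first check density. Let $(\nu,u,w)\in B$ satisfy $f\leq c$. If $u\neq0$, it is a limit of points of $B^-$ by \eqref{convex}. If $u=0$, then \eqref{up} forces $\nu=0$ and $\psi(w)=0$. By \eqref{f} and \eqref{down}, we then have $f(0,u',w)=f(0,u',0)<c$ for all small nonzero $u'\in N$, so the point is again a limit of points of $B^-$.

Next, letting $s$ go from $1$ to $0$ in \eqref{convex} gives an $H$-equivariant deformation retraction of $B^-$ onto the punctured ball $(B\cap N)\setminus\{0\}$. So $U\cap A_c$ is homotopy equivalent to $S(N)/H$, where $S(N)$ is the unit sphere of $N$.

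It remains to see that $S(N)/H$ is simply connected. The eigenvalues of $\beta$ on $N$ are nonzero and imaginary, so the subgroup $\exp(\mathbb R\beta)$ of $H$ multiplies each eigenvector by every complex number of modulus one. If $\dim_{\mathbb C}N=1$, it follows that $S(N)/H$ is a point. Otherwise, $S(N)$ is simply connected. Each $h\in H$ commutes with $\beta$, so the two have a common eigenvector in $S(N)$. For a suitable $t$, this vector is fixed by $h\exp(t\beta)$, which lies in the component of $h$. By Lemma~\ref{arm}, $S(N)/H$ is simply connected.
\end{proof}

\begin{thebibliography}{BHP}

\bibitem[A]{A} M. A. Armstrong, \emph{Calculating the fundamental group of an orbit space}, Proc. Amer. Math. Soc. \textbf{84} (1982), 267--271.

\bibitem[BHP]{BHP} I. Biswas, A. Hogadi and A. J. Parameswaran, \emph{Fundamental group of a geometric invariant theoretic quotient}, Transform. Groups \textbf{20} (2015); arXiv:1410.5156.

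\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BD]{BD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[EW]{EW} S. Eilenberg and R. L. Wilder, \emph{Uniform local connectedness and contractibility}, Amer. J. Math. \textbf{64} (1942), 613--622.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{A normal form for the moment map}, in Differential geometric methods in mathematical physics (Jerusalem, 1982), Reidel, 1984, 161--175.

\bibitem[K]{K} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[L1]{L1} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. \textbf{131} (2003); arXiv:math/0203075.

\bibitem[L2]{L2} H. Li, \emph{The fundamental group of symplectic manifolds with Hamiltonian Lie group actions}, J. Symplectic Geom. \textbf{4} (2006); arXiv:math/0605133.

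\bibitem[L3]{L3} H. Li, \emph{The fundamental group of $G$-manifolds}, Commun. Contemp. Math. \textbf{15} (2013); arXiv:0909.3179.

\bibitem[L4]{L4} H. Li, \emph{The fundamental groups of presymplectic Hamiltonian $G$-manifolds}, arXiv:2004.08062.

\bibitem[M]{M} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 227--251.

\bibitem[OR]{OR} J.-P. Ortega and T. S. Ratiu, \emph{A symplectic slice theorem}, Lett. Math. Phys. \textbf{59} (2002); arXiv:math/0110084.

\end{thebibliography}
\end{document}
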